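\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\bp{{\it Proof.}\ }
\def\ep{\hfill $\Box$}
\newcommand{\diff}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{defi}{Definition}

\title[Stability regions without congestion control]{On the stability regions of acyclic data networks without congestion control: universality and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study data networks in which flows arrive according to Poisson processes and send at their access rate until completion, while each congested link drops the same fraction of the packets of every flow. Bonald, Feuillet and Prouti\`ere conjectured that, in acyclic networks, the per-link load conditions become sufficient for stability as access rates decrease to $0$. This is known for linear networks and upstream trees. We prove that, in general, the stability region is essentially arbitrary. Every effectively open set of pairs (load, access rate) which contains all small loads is exactly the stability region of some acyclic network with a fixed traffic profile, and the process is transient outside this set. In particular, the capacity of an acyclic network can be a non-computable number, need not converge as access rates vanish, and cannot be approximated within any factor by an algorithm. The proof shows that saturated links compute rational functions exactly, and uses a separation of time scales to make stability depend on a Diophantine equation.
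\end{abstract}

\section{Introduction}

A document protected by a suitable erasure code can be decoded from any large enough set of its packets. Its sender then has no reason to slow down when packets are lost, and it has been proposed to operate networks in this way \cite{raghavan}. The risk is a congestion collapse, since a packet dropped near its destination has used bandwidth on all the previous links. The basic question is how much traffic a network can still carry when nobody reacts to congestion.

Bonald, Feuillet and Prouti\`ere \cite{bonald} posed this question in the flow-level framework of \cite{massoulie}. Flows arrive at random, follow fixed routes and transmit at a constant access rate. A link whose input exceeds its capacity reduces all incoming rates in the same proportion. The numbers of flows in progress form a Markov process, and the network is called stable when this process is ergodic.

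As an illustration, take a link of capacity $1$ used by two classes of flows. The first one reaches the link at some rate $t$. The second one has many flows and comes from a private link of capacity $1$, so that it arrives at rate exactly $1$. The two output rates are
$$
\frac{t}{1+t}\quad\text{and}\quad\frac1{1+t}.
$$
The second class now carries the value of $t$, and it passes this value on to the classes that it meets downstream. Losses therefore transmit information. This paper is about what can be done with that information.

It is shown in \cite{bonald} that a cyclic network may be unstable at every positive load. Acyclic networks seemed much better behaved. The traffic leaving the last saturated link is never dropped again, so that, whenever there is congestion, some link is full of useful packets. It was conjectured in \cite{bonald} that the capacity of an acyclic network increases when the access rates decrease, and that in the limit the only condition for stability is that each link has load less than $1$. Feuillet \cite{feuillet} proved this limit for linear networks and for upstream trees, and bounded the stability region of linear networks for fixed access rates.

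We show that no description of this kind exists for general acyclic networks. Give all flows the same access rate $a\le 1$, fix the proportions of traffic on the routes, and let $\rho$ be the load of the most loaded link. Let $U$ be any subset of $(0,1)\times(0,1]$ which is the union of a family of open discs that a program can list, and which contains a strip $\{\rho<\varepsilon\}$. Our main result, Theorem \ref{theo:main}, is that \emph{there is an acyclic network which is ergodic when $(\rho,a)\in U$ and transient when $(\rho,a)\notin U$}. The condition on the strip is necessary. Thus the unstable loads can form a Cantor set of positive measure, and the critical load can be arbitrarily small, non-computable, or an oscillating function of $a$. No algorithm can distinguish the acyclic networks which are stable at all subcritical loads from those which are transient at all loads above $1\%$.

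Individual examples of non-monotone or fractal stability regions are known in other models \cite{baccelli,dumas,feige}. Gamarnik \cite{gamarnik} proved that stability is undecidable for constrained random walks and for generalized priority policies. Gamarnik and Katz \cite{gamarnik-katz} did so for priority networks with deterministic times and some finite buffers; see \cite{baeumer} for a recent result on Hawkes processes. The constructions of \cite{gamarnik,gamarnik-katz} simulate a counter machine by means of transition rules, scheduling and exact timing. Here there is no policy to choose, no route goes backwards, and every class receives Poisson arrivals at all times. Moreover, we prescribe the whole stability region of a single network.

\paragraph{Time scale separation}
We first show that saturated links compute rational functions and positive parts exactly. This adapts to rates the method of Mossel and Peres \cite{mossel} for simulating one biased coin with another. We then use an averaging phenomenon of the type found in \cite{feuillet}. Some \emph{fast} classes remain small and visit every integer vector, and the network tests whether the current vector solves a Diophantine equation. Three \emph{slow} ratios of large classes feel only averages over the fast classes. Two of them can converge to values which encode $\rho$ and $a$ exactly. The third one can rest at a semi-stable point, while the number of flows grows linearly. If the equation has a solution, the rare visits to it destroy this point, and the network empties.

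Two difficulties are specific to the model. First, some link is always full of useful traffic, so bandwidth can be wasted in the long run only if the role of this link rotates. We obtain the rotation from a symmetric metastable system. Second, the computation is carried by flows, and it goes wrong when these flows run out. We arrange that they always receive the lowest service, so that a failure of the computation helps the network to empty.

Section \ref{section:model} describes the model. Section \ref{section:circuits} shows how links compute, and Section \ref{section:network} constructs the network. Its stability conditions are established in Section \ref{section:stability}. The main theorem and its consequences are in Section \ref{section:regions}.

\section{Flow-level model}
\label{section:model}

\subsection{Bandwidth allocation}

A network has $L$ links, with capacities $C_l$, and $K$ classes of flows. Class $k$ follows a route $r_k$, which is a sequence of distinct links. The network is \emph{acyclic} if the links can be numbered so that every route is increasing. All flows have the same access rate $a$. When there are $n_k$ flows of class $k$, this class enters its first link at rate $x_k=an_k$. If the total rate arriving at link $l$ is $R_l$, then the rate of every class crossing $l$ is multiplied by
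$$
\varpi_l=\min(1,C_l/R_l).
$$
Treating the links in increasing order determines all the rates. The \emph{throughput} $\psi_k(x)$ of class $k$ is its rate after its last link. This is the tail dropping allocation of \cite{bonald,feuillet}.

\subsection{Flow dynamics}

Flow sizes are exponential with mean $1$, and class-$k$ flows arrive at rate $\rho\nu_k$. The positive numbers $\nu_k$ are called \emph{intensities} and form the \emph{traffic profile}. The profile is \emph{normalized} if
$$
\max_l \frac1{C_l}\sum_{k:\,l\in r_k}\nu_k=1.
$$
The optimal stability condition of \cite{bonald,feuillet} is then $\rho<1$. The numbers of flows form an irreducible Markov process $(N(t))$ on $\N^K$, with transition rates
$$
n\to n+e_k:\ \rho\nu_k,\qquad n\to n-e_k:\ \psi_k(an).
$$
These rates are bounded. We denote the generator by $\Omega$. We shall use Foster's criterion \cite{robert}: the process is ergodic if some function $W$, bounded from below, satisfies $\Omega W\le -c<0$ outside a finite set.

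Let $\mathcal D=(0,1)\times(0,1]$. The \emph{stability region} is the set of $(\rho,a)\in\mathcal D$ for which $(N(t))$ is ergodic. For an acyclic network it contains a strip $(0,\varepsilon)\times(0,1]$. Indeed, outside a finite set some link is saturated, and the last saturated link shows that the total throughput is at least $\min_lC_l$. Hence Foster's criterion applies to the total number of flows when $\rho$ is small.

\subsection{Effectively open sets}

\begin{defi}
A set $U\subset\mathcal D$ is \emph{effectively open} if it is the intersection of $\mathcal D$ with the union of a recursively enumerable family of open discs with rational centers and radii.
\end{defi}

For instance, any set defined by a strict inequality between computable functions is effectively open. We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{davis,matiyasevich}: from a program enumerating a set $\mathcal W\subset\N^3$, one can compute an integer polynomial $P(z_1,\dots,z_d)$ such that $\mathcal W$ is the projection on the first three coordinates of $\{z\in\N^d:P(z)=0\}$.

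\begin{lemma}
\label{lemma:dioph}
Given an effectively open set $U$, one can compute an integer polynomial $P$ with the following property. Let
$$
\Theta(z;s,t)=1-P(z)^2-(z_1s-z_2)^2-(z_1t-z_3)^2.
$$
A point $(s,t)\in\mathcal D$ is in $U$ if and only if $\Theta(z;s,t)>0$ for some $z\in\N^d$.
\end{lemma}
\bp Let $\mathcal W$ be the set of triples with $z_1\ge1$ such that the open disc of center $(z_2/z_1,z_3/z_1)$ and radius $1/z_1$ is contained in one of the discs defining $U$. This set is recursively enumerable, and its discs cover $U$. Take the corresponding polynomial $P$. For $z\in\N^d$, we have $\Theta>0$ if and only if $P(z)=0$ and $(s,t)$ is in the disc of $(z_1,z_2,z_3)$.
\ep

\section{Computing with saturated links}
\label{section:circuits}

\subsection{Carriers, registers and readings}

We build networks one link at a time. At a given stage, the \emph{rate} of a class is its rate after the links placed on its route so far. A \emph{bundle} is a set of classes, and its rate is the sum of their rates. To \emph{send} some classes through a link means to create a new link and to append it to the routes of these classes only. The result is always acyclic. All capacities will be rational, and the first link of every class will have capacity at most $1$. Consequently, if link $l$ is not the first link of any class and is crossed by $K_l$ classes, then, in every state,
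\begin{equation}
\label{eq:survival}
\varpi_l\ge\min(1,C_l/K_l).
\end{equation}

A \emph{carrier of rate $c\le1$} is a new class whose first link is private and has capacity $c$. A \emph{register} is a pair of classes $i^+,i^-$ whose first link has capacity $1$ and is used by these two classes only. Its \emph{value} is
$$
u_i=\frac{n_{i^+}-n_{i^-}}{n_{i^+}+n_{i^-}},
$$
with $u_i=0$ when it is empty. Carriers and registers are called \emph{units}. A unit is \emph{strong} if its total input rate is at least $1$. A state is \emph{powered} if all the units of the network are strong.

\begin{defi}
A \emph{realization at level $\ell$} of a function $\gamma$ with values in $[0,1]$ is a pair of disjoint bundles whose rates are $\ell\gamma$ and $\ell(1-\gamma)$ in every powered state.
\end{defi}

Sending both bundles through a link of capacity $\ell'\le\ell$ gives a realization at level $\ell'$, whose total rate is at most $\ell'$ in every state, powered or not. We can thus lower levels at will, and we always assume that this bound holds.

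There are two basic realizations. The first link of a register realizes $(1+u_i)/2$. Next, consider a class of rate $t\le1$. Send it through a link of capacity $1$ with a carrier of rate $1$, and then send this carrier through a link of capacity $1$ with a second carrier of rate $1$. The two carriers realize
$$
\gamma=\frac1{2+t}.
$$
We say that the class has been \emph{read}, and call $\gamma$ its \emph{reading}. The class continues at rate $t/(1+t)$ in powered states, and at rate at least $t/(1+t)\ge t/2$ in every state.

\subsection{Rational functions}

For $\delta>0$, let $\gamma^{[\delta]}=(\delta+\gamma)/(1+2\delta)$.

\begin{lemma}
\label{lemma:transfer}
Let $\gamma$ be realized at level $\ell$, let $\delta>0$ be rational, and let $X_0,X_1$ be two other disjoint bundles. One can add three links with the following effect. In every powered state where $X_0$ and $X_1$ both have rate $\delta\ell$, the rate of each class of $X_1$ is multiplied by $c\gamma^{[\delta]}$ and that of each class of $X_0$ by $c(1-\gamma^{[\delta]})$, where $c=\delta/(1+\delta)$.
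\end{lemma}
\bp Send $X_0$ and the bundle of rate $\ell\gamma$ through a link of capacity $\delta\ell$. Do the same with $X_1$ and the other bundle of the realization. The rates in $X_0$ and $X_1$ are multiplied by $\delta/(\delta+\gamma)$ and $\delta/(\delta+1-\gamma)$ respectively. Now send $X_0\cup X_1$ through a link of capacity $c\delta\ell$. This link is full, and the share of $X_1$ in its output is $(\delta+\gamma)/(1+2\delta)$.
\ep

Each realization is used only once. However, if $X_0$ and $X_1$ consist of $D$ identical carriers each, pairing these carriers afterwards gives $D$ disjoint realizations of $\gamma^{[\delta]}$. We call this operation \emph{copying}.

A function on $[0,1]^k$ is \emph{admissible} if it is a quotient of polynomials with rational coefficients, its denominator does not vanish on the cube, and its values on the cube are in $(0,1)$.

\begin{lemma}
\label{lemma:rational}
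Let $R$ be admissible. From disjoint realizations of $\gamma_1,\dots,\gamma_k$ and new carriers, one can construct a realization of $R(\gamma_1,\dots,\gamma_k)$.
\end{lemma}
\bp Write $R=A/(A+B)$, where the polynomials $A$ and $B$ are positive on the cube. Put $s_i=(\gamma_i^{[\delta]})^{[\delta]}$. For $\delta$ small, $A$ and $B$, expressed in the variables $s_i$, are still positive on $[0,1]^k$. The Bernstein coefficients of degree $D$ of a polynomial are within $O(1/D)$ of its values on the grid of mesh $1/D$. For $D$ large, we therefore have
$$
A=\sum_{\omega\in\{0,1\}^{k\times D}}A_\omega\prod_{i,j}s_i^{\omega_{ij}}(1-s_i)^{1-\omega_{ij}}
$$
with rational $A_\omega>0$, and likewise for $B$. After scaling $A$ and $B$, we may assume that $A_\omega+B_\omega<1$.

Make $D$ copies of each $\gamma_i^{[\delta]}$. For each $\omega$, take three carriers, of rates $A_\omega$, $B_\omega$ and $1-A_\omega-B_\omega$. For each pair $(i,j)$ in turn, apply Lemma \ref{lemma:transfer} to the $j$-th copy of $\gamma_i^{[\delta]}$, with $X_0$ and $X_1$ the carriers whose index has $\omega_{ij}=0$ and $\omega_{ij}=1$. Before this step, the total rate of the triple $\omega$ is a constant times the product of the factors $s_{i'}$ or $1-s_{i'}$ coming from earlier steps. Hence $X_0$ and $X_1$ have the same constant rate. This rate can be made equal to $\delta\ell$, either by lowering the level $\ell$ of the copy or by sending $X_0\cup X_1$ through a link.

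At the end, the first carriers of the triples have total rate $cA$ and the second ones have total rate $cB$, for a constant $c>0$. Send these two bundles through a link of capacity less than $c\min(A+B)$.
\ep

\subsection{Signals}

Fix finitely many \emph{inputs}, which are readings or functions $(1+u_i)/2$. The \emph{signals} form the smallest family of functions which contains the inputs and is closed under the rules
\begin{itemize}
\item[(S1)] $(\gamma_1,\dots,\gamma_k)\mapsto R(\gamma_1,\dots,\gamma_k)$, for $R$ admissible;
\item[(S2)] $\gamma\mapsto\min((1+\gamma)/3,1/2)$.
\end{itemize}
Let $\mathcal A$ be the set of affine functions, with rational coefficients, of a signal.

\begin{proposition}
\label{prop:signals}
Any finite list of signals produced by these rules can be realized on disjoint bundles, by adding finitely many carriers and links. The set $\mathcal A$ is closed under sums, products and positive parts. It contains every rational function of signals, with rational coefficients, whose denominator does not vanish on the cube.
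\end{proposition}
\bp Rule (S1) is carried out by Lemma \ref{lemma:rational}. For (S2), first realize the admissible function $R=(1+\gamma)/(3(2-\gamma))$ at some level $\ell$. Send the bundle of rate $\ell R$ through a link of capacity $\ell/3$, and then through a second link of capacity $\ell/3$ with a carrier of rate $\ell/3$. Its share of the output is
$$
\frac{\min(3R,1)}{1+\min(3R,1)}=\min\left(\frac{1+\gamma}3,\frac12\right).
$$

Unfold each signal of the list into a tree whose leaves are inputs. Every leaf is an argument of an admissible function. For $\delta$ small, these finitely many functions remain admissible when each such argument $\gamma$ is expressed in terms of $\gamma^{[\delta]}$. Copy each input once for every leaf where it occurs, and proceed from the leaves to the roots.

If a rational function $f$ of signals has a denominator which does not vanish on the cube, then $1/2+\eta f$ is admissible for small rational $\eta>0$, so that $f\in\mathcal A$. This covers sums and products. Finally, let $f\in\mathcal A$. Applying (S2) to the signal $1/2-\eta f$ gives $1/2-\eta f_+/3$.
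\ep

All the choices above can be made by a finite search. The construction is therefore effective.

\section{Construction of the network}
\label{section:network}

From now on, we fix a rational $\varepsilon\in(0,1)$ and an effectively open set $U$ containing $(0,\varepsilon)\times(0,1]$. Let $\Theta$ and $d$ be given by Lemma \ref{lemma:dioph}.

\subsection{A metastable system}

Set
$$
m=\lceil64/\varepsilon\rceil,\quad \theta=\varepsilon/288,\quad b=\varepsilon\theta/4,\quad J=\lceil10^5(m+1)/(b\varepsilon)\rceil.
$$
For $x\in\R_+^m$, let $y_j=\min(x_j,1)$ and $\gamma_j=1/(2+y_j)$, and define
\begin{equation}
\label{eq:selector}
\chi_j=\frac{(2-\gamma_j)^J}{\sum_i(2-\gamma_i)^J},\qquad
\zeta_j=\frac{y_j}{1+2y_j},\qquad
\sigma_j=\frac{\zeta_j}{\zeta_j+1+\chi_j}.
\end{equation}
Let $h_j=\min(1,3(m+1)\chi_j)$. At every point, $h_j=1$ for some $j$. The next proposition, proved in the appendix, shows that each $h_j$ is nevertheless small on average.

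\begin{proposition}
\label{prop:selector}
There is a rational $a_0\in(0,1/16]$, computable from $\varepsilon$, with the following property. For $a\le a_0$ and $\varepsilon\le\rho<1$, the process on $\N^m$ with birth rates $\rho\theta$ and death rates $\sigma_j(an)$ is ergodic, and in equilibrium $\E h_j\le\varepsilon/8$ for all $j$.
\end{proposition}

Until Section \ref{section:regions}, we assume that $a\le a_0$ and $0<\rho<1$.

\subsection{Classes and inputs}

Apart from carriers, the network has the following classes.
\begin{itemize}
\item There are three registers, with values $u=(u_1,u_2,u_3)$.
\item There are two \emph{probes} $\mathsf p,\mathsf p'$, $m$ \emph{selectors} $\mathsf s_j$, $m$ \emph{blockers} $\mathsf b_j$ and a \emph{relay} $\mathsf r$. Each such class $k$ enters through a private link of capacity $1$ and is then read. Its reading is $\gamma_k=\gamma(x_k)$, where
$$
\gamma(x)=\frac1{2+\min(x,1)}.
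$$
The routes of the probes end there.
\item There are $d$ \emph{test classes} $\mathsf t_1,\dots,\mathsf t_d$. Their first link has capacity $1$ and is shared with the relay, after the latter has been read. Let $t_0,t_1,\dots,t_d$ be the rates of the relay and of the test classes after this link. These $d+1$ classes are then read, with readings $\gamma_i=1/(2+t_i)$, and their routes end.
\end{itemize}
The inputs are these readings and the functions $(1+u_i)/2$. Probes, selectors, test classes and the relay are called \emph{fast}. We write $\xi$ for the vector of their numbers of flows and $|\xi|$ for its sum.

\subsection{Control functions}

The first two registers hold estimates of $\rho$ and $a$:
$$
\hat\rho=\frac1{1+16u_1^2/\varepsilon},\qquad \hat a=u_2^2.
$$
Put $p_0=2\hat\rho/3$ and $p_*=\varepsilon/26$, so that $p_*\le p_0\le2/3$.

The probes measure the error of these estimates. Let $g_1=1-\gamma$ and $g_2=\gamma(1-\gamma)$, as functions of $x$. Define
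\begin{equation}
\label{eq:T}
T_1=\frac{\hat\rho}4g_1(x_{\mathsf p}+\hat a)-(1-2\gamma_{\mathsf p}),\qquad
T_2=\frac{\hat\rho}4g_2(x_{\mathsf p}+\hat a)-\gamma_{\mathsf p}(1-2\gamma_{\mathsf p}),
\end{equation}
and define $T_1',T_2'$ in the same way from $\mathsf p'$. These functions are in $\mathcal A$, because
$$
\gamma(x_{\mathsf p}+\hat a)=\max\left(\frac{\gamma_{\mathsf p}}{1+\hat a\gamma_{\mathsf p}},\frac13\right).
$$

We now define the Diophantine test. Let $\Pi=\gamma_0\gamma_1\cdots\gamma_d$ and
$$
I_0=\hat a\,t_0(1-\gamma_{\mathsf r})\Pi,\qquad I_i=t_i(1-2\gamma_{\mathsf r})\Pi\quad\text{for }1\le i\le d.
$$
Since $t_i\gamma_i=1-2\gamma_i$, these functions are in $\mathcal A$. With $D$ the degree of $\Theta$ in $z$, the expression
$$
H=I_0^D\,\Theta(I_1/I_0,\dots,I_d/I_0;\hat\rho,\hat a/a_0)
$$
is a polynomial in $I_0,\dots,I_d,\hat\rho,\hat a$, so that $H\in\mathcal A$. The relay reaches the shared link at rate $(1-2\gamma_{\mathsf r})/(1-\gamma_{\mathsf r})$, and this link preserves ratios. Hence, if the relay is not empty and $\hat a>0$,
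\begin{equation}
\label{eq:ratio}
I_0>0\quad\text{and}\quad I_i/I_0=x_{\mathsf t_i}/\hat a.
\end{equation}
If the relay is empty, all the $I_i$ vanish and $H=0$. Finally, let
$$
F=H_++T_1T_1'+T_2T_2'\in\mathcal A.
$$
We regard $T_i$ and $F$ as functions of $(u_1,u_2)\in[-1,1]^2$ and of $\xi$, given by the formulas valid in powered states. They are bounded, and Lipschitz in $(u_1,u_2)$ uniformly in $\xi$.

Write $T_2$ and $F$ as affine functions of signals. Choose a rational $\eta\in(0,1)$ such that $\eta$ times each of these affine functions is bounded by $p_*/8$ in absolute value on $[0,1]$. Set
$$
u_0=\frac{p_*}4,\qquad \delta_0=\frac{p_*}{12},\qquad \Lambda=\frac{648}{\eta\delta_0p_*^2},
$$
so that $\Lambda u_0^2\ge1/\delta_0$. Define
$$
Q=u_3^2+\sum_{j}\left(\gamma_{\mathsf b_j}-\frac13\right)^2,\qquad \kappa=\frac{\Lambda Q}{1+\Lambda Q}.
$$
The following functions will govern the sharing of bandwidth inside the registers:
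\begin{equation}
\label{eq:w}
w_1=\frac{u_1}2,\qquad w_2=\frac{u_2}2+\eta T_2,\qquad
w_3=(1-\kappa)\left(\frac{u_3}2+\eta F\right)+\kappa(1-\delta_0).
\end{equation}
The total service of the units will be governed by
\begin{equation}
\label{eq:p}
\tilde p=p_0+\frac{2\Lambda(u_3-u_0)_+^2}{1+\Lambda(u_3-u_0)_+^2},\qquad
B_j=1+(m+1)\left(\frac3{\tilde p}-1\right)\chi_j,
\end{equation}
where $\chi_j$ is computed from the readings of the selectors by \eqref{eq:selector}. Note that $\tilde p=p_0$ if $u_3\le u_0$, and $\tilde p\ge1$ if $u_3\ge2u_0$.

Express $T_2$, $F$ and $(u_3-u_0)_+$ as affine functions of signals. Then $w_i$, $\chi_j$ and $B_j$ are rational functions of signals, and on the whole cube we have $|w_i|<1$, $0<\chi_j<1$ and $1<B_j<\infty$. For a small rational $\delta>0$, the functions $\beta_j$ and $\beta_i'$ defined by
$$
\beta_j=\frac{1+\delta}{B_j}-\delta,\qquad (\beta_i')^{[\delta]}=\frac{1+w_i}2
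$$
are therefore signals, as are the $\chi_j$.

\subsection{End of the routes and traffic profile}

Realize all the $\chi_j$, $\beta_j$ and $\beta'_i$ by Proposition \ref{prop:signals}, at a common level $\ell\le1$. Take $\ell$ so small that $\delta\ell\le1/3$ and that, in powered states, any class holding at least a quarter of the flows of its register has rate at least $\delta\ell$ at this stage. This is possible by \eqref{eq:survival}. The routes are completed as follows.

\emph{Selectors.} Send $\mathsf s_j$ through a link of capacity $\ell$ with a carrier of rate $1$. Then send it through a link of capacity $\ell$ with a carrier of rate $\ell$ and the bundle of rate $\ell\chi_j$. Its route ends there. In powered states, its rates after these two links are $\ell\zeta_j$ and $\ell\sigma_j$.

\emph{Registers.} Send each of $i^+$ and $i^-$ through a private link of capacity $\delta\ell$. Then apply Lemma \ref{lemma:transfer} to $\beta_i'$, with $X_0=\{i^+\}$ and $X_1=\{i^-\}$.

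\emph{Blockers.} Send $\mathsf b_j$ through a private link of capacity $\delta\ell$, and then through a link of capacity $\delta\ell$ with the bundle of rate $\ell\beta_j$. Define $\nu$ by $3\nu=\delta^2\ell/(1+\delta)$. If $x_{\mathsf b_j}\ge1/2$, the rate of $\mathsf b_j$ is now at least $3\nu$ in every state, and it equals $3\nu B_j$ in powered states. It never exceeds $3\nu B_j$ in a powered state.

\emph{Intensities.} Each probe has intensity $1/4$, each selector $\theta\ell$ and each blocker $\nu$. The relay and each test class have intensity $1/(8(d+1))$. Together, these classes load each link built so far to at most half of its capacity. Each unit $i$ receives an intensity $\nu_i$, split equally between the two classes if it is a register. We choose the $\nu_i$ rational and so small that
\begin{itemize}
\item they load each link built so far to less than half of its capacity;
\item their sum is less than $\nu$;
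\item in every state where unit $i$ is strong, its current rate is at least $3\nu_i$.
\end{itemize}
The last condition can be met by \eqref{eq:survival}. We add one more carrier, of rate $1$, whose intensity brings the total intensity of the units to exactly $\nu$. It also satisfies the last condition.

\emph{The core.} Send each unit $i$ through a link of its own, of capacity $3\nu_i$. Then send all units and all blockers through a single link, the \emph{core}, of capacity $3(m+1)\nu$. Finally, send each unit and each blocker through a last link of its own, whose capacity equals its intensity.

The profile is normalized, because the last links have load exactly $\rho$ and all other links have smaller load. For a unit or a blocker $i$, let $n_i$ be its number of flows, let $Z_i=n_i/\nu_i$, and let $q_i$ be its throughput divided by $\nu_i$. Define
$$
p=\min(1,3\varpi_{\mathrm{core}}).
$$
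We divide the fast classes into \emph{blocks}: each probe is a block, each selector is a block, and the relay forms a block with the test classes.

\begin{proposition}
\label{prop:network}
The network has the following properties.
\begin{itemize}
\item[(a)] In every state, $p\ge\underline p$ for a constant $\underline p>0$. Every unit has $q_i\le p$, with equality if it is strong. Every blocker with input rate at least $1$ has $q_i\ge p$.
\item[(b)] In powered states, $p\ge\min(1,\tilde p)$. If moreover all blockers have input rate at least $1/2$, then $p=\min(1,\tilde p)$ and $q_{\mathsf b_j}\le\tilde p+h_j$.
\item[(c)] In a powered state, write the throughputs of $i^\pm$ as $\nu_ip(1\mp w)/2$. Then $w=w_i$ if $|u_i|\le1/2$, and $w\ge w_i$ if $u_i<-1/2$.
\item[(d)] In powered states, the throughputs of the fast classes depend only on $\xi$. In every state, if some class of a block has input rate at least $1$, the throughput of the block exceeds its intensity by a positive constant.
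\end{itemize}
\end{proposition}
\bp A unit enters the core at rate at most $3\nu_i$, with equality if it is strong. A blocker with input rate at least $1$ enters at rate at least $3\nu$. With \eqref{eq:survival}, this gives (a).

In a powered state, the input of the core is at most $3\nu(1+\sum_jB_j)=9(m+1)\nu/\tilde p$, with equality if all blockers have input rate at least $1/2$. In that case $\varpi_{\mathrm{core}}=\tilde p/3$ and $q_{\mathsf b_j}=\min(1,\tilde pB_j)$. This gives (b).

If $|u_i|\le1/2$, both classes of register $i$ leave their private links at rate $\delta\ell$, and Lemma \ref{lemma:transfer} applies. Later links preserve the ratio of their rates. If $u_i<-1/2$, the only possible change is that $i^+$ has a smaller rate. This gives (c).

The first part of (d) holds by construction. Under the hypothesis of the second part, a probe has throughput at least $1/2$. The block of the relay leaves its shared link at rate at least $1/2$, and keeps at least half of it. A selector has rate at least $1/2$ after being read, at least $\ell/3$ after the next link, and at least $\ell/7>\theta\ell$ at the end.
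\ep

\section{Stability conditions for the network}
\label{section:stability}

In this section, $c$ and $C$ denote positive constants which depend only on the network, $\rho$ and $a$.

\subsection{Averaging over the fast classes}

Let $Y(\xi)$ be the sum, over the blocks, of the squares of their numbers of flows. By Proposition \ref{prop:network}(d), in every state,
\begin{equation}
\label{eq:Y}
\Omega Y\le C-c|\xi|.
\end{equation}
We call \emph{fast process} the Markov process whose transition rates are those of $\xi$ in powered states. Let $\Omega_0$ be its generator and $(P_t)$ its semigroup. It also satisfies \eqref{eq:Y}, so it is ergodic. Its invariant law $\pi$ charges every state, and under $\pi$ the two probes are independent and identically distributed. For a function $f(u,\xi)$, we write $\bar f(u)$ for its mean under $\pi$.

\begin{lemma}
\label{lemma:F}
For $i=1,2$,
\begin{equation}
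\label{eq:Tbar}
4\bar T_i=\hat\rho\,\E_\pi g_i(x_{\mathsf p}+\hat a)-\rho\,\E_\pi g_i(x_{\mathsf p}+a).
\end{equation}
Moreover, $\bar F\ge(\hat\rho-\rho)^2/324$. We have $\bar F=0$ if and only if $\hat\rho=\rho$, $\hat a=a$ and $(\rho,a/a_0)\notin U$.
\end{lemma}
\bp A probe is a birth and death process with birth rate $\rho/4$ and death rate $\psi=(1-2\gamma)/(1-\gamma)$. Detailed balance gives $\E_\pi[\psi g(x_{\mathsf p})]=(\rho/4)\E_\pi g(x_{\mathsf p}+a)$ for bounded $g$. The terms subtracted in \eqref{eq:T} are $\psi g_1$ and $\psi g_2$, which proves \eqref{eq:Tbar}. By independence,
$$
\bar F=\E_\pi H_++\bar T_1^2+\bar T_2^2.
$$
Write
$$
4\bar T_i=(\hat\rho-\rho)\,\E_\pi g_i(x_{\mathsf p}+\hat a)+\rho\,\E_\pi[g_i(x_{\mathsf p}+\hat a)-g_i(x_{\mathsf p}+a)].
$$
The function $g_1$ is non-decreasing, $g_2$ is non-increasing, and both are at least $2/9$. For one value of $i$, the two terms therefore have the same sign, and then $|\bar T_i|\ge|\hat\rho-\rho|/18$. This proves the lower bound.

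Suppose that $\hat\rho=\rho$. Since $g_2$ is strictly decreasing on $[0,1]$ and the probe is empty with positive probability, $\bar T_2=0$ only if $\hat a=a$. In that case $\bar T_1=\bar T_2=0$. By \eqref{eq:ratio}, $H$ then has the sign of $\Theta(n_{\mathsf t_1},\dots,n_{\mathsf t_d};\rho,a/a_0)$ when the relay is not empty, and it vanishes otherwise. Lemma \ref{lemma:dioph} concludes.
\ep

In a powered state, with $w$ as in Proposition \ref{prop:network}(c), register $i$ satisfies
\begin{equation}
\label{eq:drift}
\Omega Z_i=\rho-p,\qquad \Omega u_i=\frac{\Delta_i}{Z_i}+O(Z_i^{-2}),\qquad\text{where }\Delta_i=p(w+u_i)-\rho u_i.
\end{equation}
If $p=p_0$ and $|u_3|\le1/2$, then \eqref{eq:w} gives
\begin{equation}
\label{eq:Delta3}
\Delta_3=u_3(\hat\rho-\rho)+\eta p_0F+p_0\kappa\left(1-\delta_0-\frac{u_3}2-\eta F\right).
\end{equation}

\begin{lemma}
\label{lemma:push}
If $\rho\ge p_*$, then $\Delta_3\ge\eta p_0(F-\bar F/2)$ in every powered state with $u_3\le1/2$.
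\end{lemma}
\bp Suppose first that $\Lambda Q\le1/\delta_0$. Then $Q\le u_0^2$, so that $|u_3|\le u_0$ and all blockers have input rate at least $1/2$. Thus $p=p_0$ and \eqref{eq:Delta3} holds. The last bracket in \eqref{eq:Delta3} is at least $1/2$, and $\kappa\ge\delta_0\Lambda u_3^2/2$. By Lemma \ref{lemma:F} and the choice of $\Lambda$,
$$
\Delta_3-\eta p_0F\ge u_3(\hat\rho-\rho)+\frac{p_*\delta_0\Lambda}4u_3^2\ge-\frac{(\hat\rho-\rho)^2}{p_*\delta_0\Lambda}\ge-\frac{\eta p_*\bar F}2.
$$

Suppose now that $\Lambda Q>1/\delta_0$. Then $1-\kappa<\delta_0$, so that $w\ge w_3\ge1-3\delta_0=1-p_*/4$. Also, $p\ge p_*$. There are three cases.
\begin{itemize}
\item If $u_3\le0$, then $\Delta_3\ge p(1-|u_3|)+\rho|u_3|-p_*/4\ge3p_*/4$.
\item If $0\le u_3\le2u_0$, then $\Delta_3\ge pw-u_3\ge p_*/4$.
\item If $u_3\ge2u_0$, then $p=1$ and $\Delta_3\ge w\ge3/4$.
\end{itemize}
In each case $\Delta_3\ge p_*/4\ge\eta p_0F$, and $\bar F\ge0$.
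\ep

\subsection{Ergodicity}

\begin{theorem}
\label{theo:ergodic}
If $(\rho,a/a_0)\in U$, then $(N(t))$ is ergodic.
\end{theorem}
\bp We build a Lyapunov function in three steps.

\emph{The third register.} By Lemma \ref{lemma:F} and compactness, $F_*=\min\bar F$ is positive. If $\rho\ge p_*$, let $\Phi$ be a positive, non-increasing $C^2$ function on $[-1,1]$ which is constant on $[1/2,1]$ and satisfies
$$
\Phi(s)=\exp\left(-\frac{4s}{\eta p_*F_*}\right)\quad\text{for }s\le1/4.
$$
If $\rho<p_*$, let $\Phi=1$. The function $V=Z_3\Phi(u_3)$ has bounded increments, and in powered states
$$
\Omega V=(\rho-p)\Phi(u_3)+\Phi'(u_3)\Delta_3+O(1/Z_3).
$$
Let $f(u,\xi)=\eta p_0\Phi'(u_3)(F-\bar F)$. It is bounded and Lipschitz in $u$, and $\bar f=0$. We claim that, for some $c_0>0$, in every powered state,
\begin{equation}
\label{eq:V}
\Omega V\le-c_0+f+C/Z_3.
\end{equation}
If $\rho<p_*$, this follows from $p\ge p_*$. Otherwise, Lemma \ref{lemma:push} gives $\Phi'\Delta_3\le f+\eta p_0\Phi'\bar F/2$. The quantity $(\rho-p)\Phi+\eta p_0\Phi'\bar F/2$ is at most $-\Phi$ when $u_3\le1/4$. When $u_3\ge1/4$ we have $p=1$, and it is at most $-(1-\rho)\Phi$. This proves \eqref{eq:V}.

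\emph{Averaging.} By \eqref{eq:Y}, there are $\beta,c_1>0$ such that $\beta\Omega Y\le c_0/8-c_1|\xi|$ in every state. For $T>0$, define
$$
G(u,\xi)=\int_0^T\left(1-\frac tT\right)P_tf(u,\cdot)(\xi)\diff t,\qquad
f_T=\frac1T\int_0^TP_tf\diff t.
$$
Then $G$ is bounded and Lipschitz in $u$, and $\Omega_0G=f_T-f$. We have $|f_T|\le\|f\|_\infty$, and $f_T(u,\xi)\to0$ as $T\to\infty$ for each $\xi$, uniformly in $u$. We can therefore fix $T$ such that $f_T\le c_0/8+c_1|\xi|$ everywhere.

A jump of register $i$ changes $G$ by $O(1/Z_i)$. Hence there is an integer $n_0\ge1/a$ such that
\begin{equation}
\label{eq:good}
\Omega(V+G+\beta Y)\le-c_0/2\quad\text{if every unit has more than }n_0\text{ flows}.
\end{equation}
Since $V$ and $G$ have bounded increments, there is also $C_1>0$ such that
\begin{equation}
\label{eq:bad}
\Omega(V+G+\beta Y)\le C_1-c_1|\xi|\quad\text{in every state}.
\end{equation}

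\emph{Units with few flows.} This step uses only Proposition \ref{prop:network}(a), which holds even when the computation fails. For $\vartheta>0$, let
$$
M=\frac1\vartheta\log\sum_ie^{\vartheta Z_i},\qquad Z_{\max}=\max_iZ_i,
$$
where $i$ ranges over units and blockers. The partial derivatives of $M$ are non-negative and sum to $1$, and its second derivatives are at most $\vartheta$. Any $i$ with input rate at least $1$ has $q_i\ge p$. The others have bounded $Z_i$, so their total weight in the gradient is at most $C_\vartheta e^{-\vartheta Z_{\max}}$. Hence, with $C$ independent of $\vartheta$,
$$
\Omega M\le\rho-p+C\vartheta+C_\vartheta e^{-\vartheta Z_{\max}}.
$$

Let $\epsilon_k=(\underline p/2)^{k+1}$ and $\varphi(n)=\sum_{k<n}(1-\epsilon_k)\le n$. A unit $i$ with $n\ge1$ flows has $q_i\le p$, and so
$$
\Omega\,\frac{\varphi(n_i)}{\nu_i}\ge\rho(1-\epsilon_n)-p(1-\epsilon_{n-1})\ge\rho-p+\epsilon_n.
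$$
The resulting bound also holds for $n=0$, since $\rho(1-\epsilon_0)\ge\rho-p+\epsilon_0$. The non-negative function
$$
R=\sum_{i\text{ unit}}\left(M-\frac{\varphi(n_i)}{\nu_i}\right)
$$
therefore satisfies, in every state,
\begin{equation}
\label{eq:R}
\Omega R\le-\sum_{i\text{ unit}}\epsilon_{n_i}+C\vartheta+C_\vartheta e^{-\vartheta Z_{\max}}.
\end{equation}

To conclude, let $A=(C_1+c_0)/\epsilon_{n_0}$, choose $\vartheta$ such that $AC\vartheta\le c_0/8$, and set
$$
W=V+G+\beta Y+AR.
$$
This function is bounded from below. When $Z_{\max}$ is large, $\Omega W\le-c_0/4$. This follows from \eqref{eq:good} and \eqref{eq:R} if every unit has more than $n_0$ flows, and from \eqref{eq:bad} and \eqref{eq:R} otherwise. When $Z_{\max}$ is bounded and $|\xi|$ is large, the same inequality follows from \eqref{eq:bad} and \eqref{eq:R}. Only finitely many states remain, and Foster's criterion applies.
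\ep

\subsection{Transience}

The next proof uses the Poisson equation method of stochastic approximation \cite{benveniste}.

\begin{theorem}
\label{theo:transient}
If $(\rho,a/a_0)\notin U$, then $(N(t))$ is transient. With positive probability, the number of flows grows linearly.
\end{theorem}
\bp We have $\rho\ge\varepsilon$. The estimates $\hat\rho$ and $\hat a$ are exact at
$$
u_1^*=\frac14\sqrt{\varepsilon(1-\rho)/\rho},\qquad u_2^*=\sqrt a,
$$
and both numbers are in $(0,1/4]$. By Lemma \ref{lemma:F}, $\bar F(u_1^*,u_2^*)=0$.

Fix a small $r>0$. Call a state \emph{good at time $t$} if
$$
|u_1-u_1^*|\le r,\qquad |u_2-u_2^*|\le r,\qquad |u_3|\le u_0,
$$
and $\varepsilon t/20\le Z_i\le2t$ for all units and blockers. We take $r$ so small that $|u_1|,|u_2|\le1/2$ and $p_0\le3\rho/4$ in good states. Start the process at a large time $t_0$ from a state with
$$
\xi=0,\qquad Z_i=t_0+O(1),\qquad u=(u_1^*,u_2^*,-u_0/2)+O(1/t_0).
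$$
Let $\tau$ be the first time at which the state is not good. We shall prove that $\Pr(\tau=\infty)\to1$ as $t_0\to\infty$, which implies the theorem by irreducibility. Below, constants do not depend on $t_0$, and an event is \emph{likely} if its probability tends to $1$ as $t_0\to\infty$.

Before $\tau$, the state is powered and all blockers have input rate at least $1$. Hence $Q=u_3^2$, $p=p_0$ and $w=w_i$ in each register. In particular, $\xi$ evolves as the fast process, and we continue it as such after $\tau$. By Proposition \ref{prop:network}(d), the size of each block has negative drift outside a finite set, so $|\xi(t)|$ has an exponential moment which is bounded in $t$. As the jump rates are bounded, it is likely that $|\xi(t)|\le t^{1/4}$ for all $t\ge t_0$.

\emph{Growth.} Before $\tau$, units have $q_i\le3\rho/4$, and blockers have $q_{\mathsf b_j}\le3\rho/4+h_j$. The selectors form a time change of the process of Proposition \ref{prop:selector}. By the ergodic theorem, it is likely that
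$$
\int_{t_0}^th_j\diff s\le\frac\varepsilon8(t-t_0)+\frac{\varepsilon t}{100}\quad\text{for all }t\ge t_0\text{ and all }j.
$$
It is also likely that the martingale part of each $Z_i$ is bounded by $\varepsilon t/100$ for all $t\ge t_0$. Since $\rho/4\ge\varepsilon/4$, these events give
\begin{equation}
\label{eq:growth}
\varepsilon t/10\le Z_i(t)\le3t/2\quad\text{for }t_0\le t\le\tau.
\end{equation}

\emph{Averaging.} Before $\tau$, the drifts $\Delta_i$ of \eqref{eq:drift} are bounded functions of $(u,\xi)$, Lipschitz in $u$. Their means are
\begin{align*}
\bar\Delta_1&=u_1(\hat\rho-\rho),\\
\bar\Delta_2&=u_2(\hat\rho-\rho)+\eta p_0\bar T_2,\\
\bar\Delta_3&=u_3(\hat\rho-\rho)+\eta p_0\bar F+p_0\kappa(1-\delta_0-u_3/2-\eta\bar F).
\end{align*}
Let $\tau_0$ be the hitting time of $0$ by the fast process. By \eqref{eq:Y}, $\E_\xi\tau_0\le C(1+|\xi|^2)$. The function
$$
\Gamma_i(u,\xi)=\E_\xi\int_0^{\tau_0}(\Delta_i-\bar\Delta_i)(u,\xi(s))\diff s
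$$
solves $\Omega_0\Gamma_i=\bar\Delta_i-\Delta_i$. Both its absolute value and its Lipschitz constant in $u$ are at most $C(1+|\xi|^2)$. Put $\tilde u_i=u_i+\Gamma_i/Z_i$. Before $\tau$, the jumps of $\tilde u_i$ are $O((1+|\xi|^2)/t)$, and
$$
\Omega\tilde u_i=\frac{\bar\Delta_i(u)}{Z_i}+O\left(\frac{1+|\xi|^2}{t^2}\right).
$$
Define $R_i(t)$ by
$$
\tilde u_i(t\wedge\tau)=\tilde u_i(t_0)+\int_{t_0}^{t\wedge\tau}\frac{\bar\Delta_i(u)}{Z_i}\diff s+R_i(t).
$$
Doob's inequality and the moment bound on $\xi$ give
$$
\E\sup_{s\ge t}|R_i(s)-R_i(t)|^2\le C/t.
$$
Thus $R_i$ converges almost surely. By Chebyshev's inequality at the times $2^kt_0$, it is likely that $|R_i(\infty)-R_i(t)|\le t^{-1/4}/2$ for all $t\ge t_0$.

We now work on the intersection of the likely events above. For $t_0\le t\le\tau$, set
$$
v_i(t)=\tilde u_i(t_0)+R_i(\infty)+\int_{t_0}^t\frac{\bar\Delta_i(u)}{Z_i}\diff s.
$$
Since $\Gamma_i/Z_i=O(t^{-1/2})$, we have
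\begin{equation}
\label{eq:ode}
|u_i-v_i|\le t^{-1/4},\qquad Z_i\dot v_i=\bar\Delta_i(v)+O(t^{-1/4}),
\end{equation}
the second relation holding almost everywhere.

\emph{The averaged dynamics.} Let $d_i=|v_i-u_i^*|$ for $i=1,2$. The function $\bar\Delta_1$ vanishes at $u_1^*$ and has a negative derivative there. Next, take $u_1=u_1^*$. By \eqref{eq:Tbar}, $\bar\Delta_2$ has the sign of $u_2^*-u_2$ near $u_2^*$. Its absolute value is at least $c|u_2-u_2^*|$, because the probe is empty with positive probability and $g_2'(a)<0$. For $r$ small, \eqref{eq:growth} and \eqref{eq:ode} thus yield
$$
t\dot d_1\le-cd_1+Ct^{-1/4},\qquad t\dot d_2\le-cd_2+Cd_1+Ct^{-1/4}.
$$
Since $d_i(t_0)\le2t_0^{-1/4}$, integration gives $d_1+d_2\le Ct^{-\alpha}$, with $\alpha=\min(c/2,1/8)$.

As $\bar F$ is Lipschitz and vanishes at $(u_1^*,u_2^*)$, the first two terms of $\bar\Delta_3(v)$ are $O(t^{-\alpha})$. The third term lies between $0$ and $Cv_3^2$. Therefore
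$$
-Ct^{-\alpha}\le t\dot v_3\le Cv_3^2+Ct^{-\alpha}.
$$
The left inequality gives $v_3\ge-u_0/2-Ct_0^{-\alpha}$. The right one shows that $v_3$ cannot cross the curve $t\mapsto-t^{-\alpha/2}$ from below. Indeed, on this curve,
$$
t\dot v_3\le2Ct^{-\alpha}<\frac\alpha2t^{-\alpha/2}
$$
when $t_0$ is large. Hence $v_3<0$ up to time $\tau$.

For $t_0$ large, all the inequalities defining good states thus hold strictly at time $\tau$ if $\tau$ is finite. This contradicts the definition of $\tau$. So $\tau=\infty$, and \eqref{eq:growth} holds for all $t\ge t_0$.
\ep

\section{Stability regions of acyclic networks}
\label{section:regions}

We can now state the main result.

\begin{theorem}
\label{theo:main}
Let $U\subset\mathcal D$ be an effectively open set which contains $(0,\varepsilon)\times(0,1]$ for some rational $\varepsilon\in(0,1)$. There is an acyclic network with rational capacities, and a normalized rational traffic profile, such that
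\begin{itemize}
\item if $(\rho,a)\in U$, the process $(N(t))$ is ergodic;
\item if $(\rho,a)\in\mathcal D\setminus U$, the process $(N(t))$ is transient, and it grows linearly with positive probability.
\end{itemize}
The network and the profile can be computed from $\varepsilon$ and a program enumerating the discs of $U$.
\end{theorem}
\bp Take the network of Section \ref{section:network}, and divide all capacities, intensities and access rates by $a_0$. All transition rates are divided by $a_0$, which only changes the time scale. The result follows from Theorems \ref{theo:ergodic} and \ref{theo:transient}.
\ep

The first consequence concerns the shape of the stability region. A real number is \emph{left-computable} if it is the supremum of a computable sequence of rationals. Some of these numbers, such as Chaitin's halting probability, are not computable.

\begin{corollary}
Each of the following holds for some acyclic network and normalized profile, for all $(\rho,a)\in\mathcal D$.
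\begin{itemize}
\item[(i)] The network is stable if and only if $\rho<\omega$, where $\omega$ is any given left-computable number in $(0,1]$.
\item[(ii)] The network is stable if and only if $\rho$ is outside a Cantor set of positive measure, independent of $a$.
\item[(iii)] The network is stable if and only if $\rho<1/4+a/2$.
\item[(iv)] The network is stable if and only if $\rho<1/2+\sin(1/a)/4$.
\end{itemize}
\end{corollary}
\bp In (ii), take an affine copy of the Smith--Volterra set in $[1/4,3/4]$. Each of the four sets is then effectively open and contains a strip.
\ep

Thus, when the access rate decreases to $0$, the capacity of an acyclic network may decrease, may have no limit, or may stay equal to an arbitrarily small fraction of the optimum. The conjecture of \cite{bonald} does not hold in general. The next corollary shows that it cannot be replaced by any computable criterion, even an approximate one.

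\begin{corollary}
\begin{itemize}
\item[(i)] There is a fixed acyclic network, with a fixed normalized profile, for which the set of stable loads $\rho\in(0,1)$ does not depend on $a\in(0,1]$, and no algorithm decides whether a given rational load is stable.
\item[(ii)] Let $\varepsilon\in(0,1)$ be rational. No algorithm can distinguish the acyclic networks with normalized profile which are stable for all $(\rho,a)\in\mathcal D$ from those which are transient for all $\rho\in[\varepsilon,1)$ and $a\in(0,1]$.
\end{itemize}
\end{corollary}
\bp For (i), let $E$ consist of $1/2$ and of the numbers $1/2+2^{-k-1}$, $k\ge1$, such that the $k$-th Turing machine does not halt. The set $((0,1)\setminus E)\times(0,1]$ is effectively open.

For (ii), given a Turing machine, enumerate discs whose union meets $\mathcal D$ in $(0,\varepsilon)\times(0,1]$. Run the machine at the same time, and add a disc containing $\mathcal D$ if it halts. By Theorem \ref{theo:main}, we can compute a network which is of the first kind if the machine halts, and of the second kind otherwise.
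\ep

\begin{remark}
The networks of Theorem \ref{theo:main} are very large, and the proof uses the exact proportions of the traffic profile. We make no claim about perturbed profiles, nor do we claim that every stability region is effectively open. The theorem does not contradict the good efficiency observed in \cite{bonald} on usual topologies. It shows that results like those of \cite{feuillet} need assumptions beyond acyclicity.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:selector}}

The idea is that ties between selectors are strongly repelling, and that a stationary process cannot spend much time where its drift expands volume. This is a discrete form of the positivity of entropy production \cite{ruelle}.

If $x_j\ge1/2$, then $\zeta_j\ge1/4$ and $\sigma_j\ge1/9>\theta$. The Lyapunov function $\sum_jn_j^2$ shows that the process is ergodic and that its invariant law $\pi$ has a finite mean, hence a finite entropy. The law $\pi$ is symmetric in the coordinates. All expectations below are under $\pi$.

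We first bound three probabilities. By symmetry, $\E\chi_j=1/m$, so
\begin{equation}
\label{eq:A1}
\Pr(\chi_j\ge1/2)\le2/m\le\varepsilon/32.
\end{equation}
Since $\E\sigma_j=\rho\theta$,
\begin{equation}
\label{eq:A2}
\Pr(x_j\ge1/2)\le9\theta=\varepsilon/32.
\end{equation}
Since $\sigma_j\le x_j$, the balance of flows between $\{n_j\le k\}$ and its complement gives
$$
\rho\theta\,\Pr(n_j=k)\le a(k+1)\Pr(n_j=k+1).
$$
Thus $\Pr(n_j=k)\le\Pr(n_j=k+1)/2$ as long as $a(k+1)\le2b$. For $a$ small, this implies
\begin{equation}
\label{eq:A3}
\Pr(x_j<b)\le2^{2-b/a}\le\varepsilon/32.
\end{equation}

Let $q(n,n')$ denote the transition rates, for $n\ne n'$. By stationarity, finiteness of the entropy and the inequality $\log s\le s-1$,
$$
0=\sum_{n,n'}\pi(n)q(n,n')\log\frac{\pi(n')}{\pi(n)}\le\sum_{n,n'}q(n,n')(\pi(n')-\pi(n)).
$$
The right-hand side equals $\sum_j\E[\sigma_j(x+ae_j)-\sigma_j(x)]-\rho\theta\sum_j\Pr(n_j=0)$. By symmetry, for every $j$,
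\begin{equation}
\label{eq:entropy}
\E[\sigma_j(x+ae_j)-\sigma_j(x)]\ge0.
\end{equation}

For $x_j<1$, we have $\gamma_j\in[1/3,1/2]$ and
$$
\frac{\partial\chi_j}{\partial x_j}=J\chi_j(1-\chi_j)\frac{\gamma_j^2}{2-\gamma_j}\ge\frac J{15}\chi_j(1-\chi_j).
$$
Moreover $\zeta_j\ge x_j/3$, $\partial\zeta_j/\partial x_j\le1$ and $\zeta_j+1+\chi_j\le7/3$. Hence
$$
\frac{\partial\sigma_j}{\partial x_j}\le1-\frac J{245}\,x_j\chi_j(1-\chi_j).
$$
For $x_j>1$, this derivative is $0$. The increment in \eqref{eq:entropy} is therefore always at most $a$. When $x_j\le1/2$ and $a\le1/2$, it is at most
$$
a-\frac{aJ}{245}\,x_j\chi_j(1-\chi_j)+C_\varepsilon a^2,
$$
where $C_\varepsilon$ is a computable bound on $|\partial^2\sigma_j/\partial x_j^2|$ for $x_j<1$. If $a\le1/C_\varepsilon$, then \eqref{eq:entropy} gives
$$
\E[x_j\chi_j(1-\chi_j);\,x_j\le1/2]\le490/J.
$$

Outside the three events of \eqref{eq:A1}--\eqref{eq:A3}, we have $h_j\le6(m+1)x_j\chi_j(1-\chi_j)/b$. Since $h_j\le1$ everywhere,
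$$
\E h_j\le\frac{3\varepsilon}{32}+\frac{2940(m+1)}{bJ}\le\frac\varepsilon8.
$$
All the conditions imposed on $a$ hold below a threshold $a_0\le1/16$ which can be computed from $\varepsilon$.
\ep

\end{document}
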